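# Existence of Nash Equilibria in the Mixed $H_2/H_\infty$ Control of Discrete-Time MJLSs with the Markov Chain on a Borel Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The game-based $H_2/H_\infty$ design for Markov jump linear systems rests on four coupled algebraic Riccati equations (coupled-AREs) whose solvability is normally assumed. This paper proves that they are solvable. Let $n$ be the state dimension and $\gamma_\infty$ the optimal state-feedback $H_\infty$ level. If the standard LQ equation has a stabilizing solution, then so do the coupled-AREs for every $\gamma>2n\gamma_\infty$. This yields Nash equilibrium strategies and a mixed $H_2/H_\infty$ controller, with no detectability condition on the unknown gains. The factor $2n$ cannot be replaced by a constant: the best factor is $2/\sqrt3$ for $n=1$ and is at least of order $n/\log n$ in general.

**Index Terms:** Borel space, Markov jump systems, mixed $H_2/H_\infty$ control, Nash equilibrium, Riccati equations.

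## I. Introduction

Markov jump linear systems (MJLSs) describe plants whose coefficients switch at random. When the switching parameter is continuous, the chain is naturally placed on a Borel space. For this class, the LQ problem was solved in [3], and stability criteria and a bounded real lemma (BRL) were obtained in [2].

The Nash game formulation of mixed $H_2/H_\infty$ control is due to Limebeer, Anderson and Hendel [4] and was extended to stochastic systems in [5]. Xiao, Hou, Zhang and Deng [1] carried it over to MJLSs on a Borel space. Their Theorems 6 and 7 produce an equilibrium and a controller under two hypotheses:

1. four coupled-AREs have a solution;
2. the pair $(A+FK_1;C)$, which contains the unknown gain $K_1$, is detectable.

Neither can be checked before the equations are solved.

Solvability has remained a hypothesis in later work. In [6], finite-horizon equilibria are characterized by it. In [7], it is proved on short horizons and for one heat equation, and is otherwise assumed. Fixed-point arguments for LQ Nash games go back to [8], where they require sufficient stability relative to the weights, or conditions on auxiliary problems. We know of no result that derives solvability from that of the $H_\infty$ problem, even for a single mode.

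One would like an equilibrium to exist for every $\gamma>\gamma_\infty$, or at least above a fixed multiple of $\gamma_\infty$. Both statements turn out to be false, but a multiple linear in the dimension suffices. The contributions are as follows.

- Theorem 1 replaces the detectability hypothesis of [1] by an order relation that is necessary and sufficient for a solution to be stabilizing.
- Theorem 2 constructs such a solution for every $\gamma>2n\gamma_\infty$. It assumes only that the standard LQ equation has a stabilizing solution, which is weaker than stabilizability together with detectability of $(A;C)$.
- Theorems 3 and 4 show that the best factor $\Gamma_n$ satisfies $\Gamma_1=2/\sqrt3$ and $c_0\,n/\log n\le\Gamma_n\le 2n$ for $n\ge2$. The logarithmic gap is left open.

Two ideas are borrowed. Section IV uses a resolvent with a parameter and then removes the parameter by a polynomial inequality. This device comes from the matrix Carleson embedding theorem of Culiuc and Treil [9], who credit it to Nazarov. Section V exploits the fact that eliminating a fast mode changes a feedback Nash game, a phenomenon observed by Gardner and Cruz [10].

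Section II gives the preliminaries. Sections III and IV treat stability and existence, and Section V contains the lower bounds. Examples and conclusions follow in Sections VI and VII.

## II. Preliminaries

### A. The System and the Game

*Notations:* $\Theta$ is a Borel subset of a Polish space and $\mu$ is a $\sigma$-finite measure on it. The chain $\vartheta(k)$ has transition density $g(\ell,\cdot)$ with respect to $\mu$. Matrix-valued functions on $\Theta$ are measurable and essentially bounded, and relations between them hold $\mu$-a.e. We write $U\gg0$ if $U\ge\xi I$ for some $\xi>0$, and
$$M[x]=x^TMx,\qquad \bar U(\ell)=\int_\Theta g(\ell,t)U(t)\,\mu(dt),\qquad \mathcal T_A(U)=A^T\bar UA .$$

As in [1], consider
$$x(k+1)=Ax(k)+Bu(k)+Fv(k),\qquad \|z(k)\|^2=\|Cx(k)\|^2+\|u(k)\|^2, \tag{1}$$
where $x(k)\in\mathbb R^n$ and the coefficients are evaluated at the observed mode $\vartheta(k)$. The initial law has a density with respect to $\mu$. For the $H_\infty$ norm we adopt the conventions of [1]: this density is positive, and $\int_\Theta g(t,\ell)\mu(dt)>0$ a.e.

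We call $A$ EMSS if $x(k+1)=A(\vartheta(k))x(k)$ is exponentially mean-square stable. If $A+BK$ is EMSS, then $\|\mathcal L_K\|$ denotes the $\ell^2$ gain from $v$ to $z$ under $u=Kx$ and $x(0)=0$ [1, Definition 6]. The infimum of these gains is $\gamma_\infty$.

In the game at level $\gamma$, the players $v$ and $u$ minimize, respectively,
$$J_1=\sum_{k\ge0}\mathbf E\big(\gamma^2\|v(k)\|^2-\|z(k)\|^2\big),\qquad J_2=\sum_{k\ge0}\mathbf E\|z(k)\|^2 .$$
A Nash equilibrium $(u^*,v^*)=(K_2x,K_1x)$ solves the $H_2/H_\infty$ problem if, in addition, $A+BK_2$ is EMSS and $\|\mathcal L_{K_2}\|<\gamma$.

Put $X=-P_1$, $Y=P_2$ and $\hat A=A+BK_2+FK_1$ in the coupled-AREs of [1, Theorem 6]. They become
$$K_1=\gamma^{-2}F^T\bar X\hat A,\qquad K_2=-B^T\bar Y\hat A, \tag{2}$$
$$\begin{aligned}Y&=Y^+:=\mathcal T_{\hat A}(Y)+C^TC+K_2^TK_2,\\ X&=X^+:=\mathcal T_{\hat A}(X)+C^TC+K_2^TK_2-\gamma^2K_1^TK_1,\end{aligned}\tag{3}$$
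$$H_1:=\gamma^2I-F^T\bar XF\gg0,\qquad H_2:=I+B^T\bar YB\gg0. \tag{4}$$
A solution with $X,Y\ge0$ is *stabilizing* if $\hat A$ is EMSS.

Set $Z=Y-X$ and $Z^+=Y^+-X^+$. Whenever (2) holds, expanding the squares gives, for all $x,u,v$,
$$\|Cx\|^2+\|u\|^2+\bar Y[Ax+Bu+FK_1x]=Y^+[x]+H_2[u-K_2x], \tag{5}$$
$$\|Cx\|^2+\|K_2x\|^2-\gamma^2\|v\|^2+\bar X[Ax+BK_2x+Fv]=X^+[x]-H_1[v-K_1x], \tag{6}$$
$$Z^+=\mathcal T_{\hat A}(Z)+\gamma^2K_1^TK_1. \tag{7}$$

### B. Review of Known Results

**Lemma 1** ([1, Theorem 2]). $A$ is EMSS iff $W-\mathcal T_A(W)\gg0$ for some $W\gg0$. In that case $W-\mathcal T_A(W)=I$ has a solution $W\gg0$, and the spectral radius of $\mathcal T_A$ is less than one. In particular, $U\ge\mathcal T_A(U)$ then implies $U\ge0$.

**Lemma 2** (BRL; [2], [1, Lemma 5]). $A+BK$ is EMSS and $\|\mathcal L_K\|<\gamma_0$ iff there is $P\ge0$ such that $\gamma_0^2I-F^T\bar PF\gg0$,
$$P[x]=\max_v\big\{\|Cx\|^2+\|Kx\|^2-\gamma_0^2\|v\|^2+\bar P[(A+BK)x+Fv]\big\}, \tag{8}$$
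and the closed loop under the maximizing feedback is EMSS.

**Assumption 1.** The standard LQ equation $P_0[x]=\min_u\{\|Cx\|^2+\|u\|^2+\bar P_0[Ax+Bu]\}$ has a solution $P_0\ge0$ whose minimizing gain $K_0$ makes $A+BK_0$ EMSS.

By [1, Corollary 3], this holds if $(A,B)$ is stabilizable and $(A;C)$ is detectable. It implies
$$\|Cx\|^2+\|u\|^2+\bar P_0[Ax+Bu]\ge P_0[x]+\|u-K_0x\|^2. \tag{9}$$

## III. Stabilizing Solutions without Detectability

We use the following variant of [1, Theorem 3].

**Lemma 3.** If $A_0$ is EMSS and $U\ge0$ satisfies $U\ge\mathcal T_{A_0+GL}(U)+L^TL$, then $A_0+GL$ is EMSS.

*Proof.* Take $W\gg0$ with $W-\mathcal T_{A_0}(W)=I$. For small $\varepsilon>0$ and some $c>0$,
$$\mathcal T_{A_0+GL}(W)\le(1+\varepsilon)\mathcal T_{A_0}(W)+(1+\varepsilon^{-1})\mathcal T_{GL}(W)\le W-\tfrac12I+cL^TL .$$
Apply Lemma 1 to $W+cU$. ∎

**Theorem 1.** Under Assumption 1, a solution of (2)–(4) with $X,Y\ge0$ is stabilizing iff $P_0\le X\le Y$. In that case $(K_2x,K_1x)$ is a Nash equilibrium and solves the $H_2/H_\infty$ problem.

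*Proof.* Use (6) with $v=0$ and (9) with $u=K_2x$. Whenever (2) holds and $H_1\ge0$, they give
$$X^+-P_0\ge\mathcal T_{A+BK_2}(X-P_0)+(K_2-K_0)^T(K_2-K_0). \tag{10}$$

Suppose $P_0\le X\le Y$. By (10) and Lemma 3 with $A_0=A+BK_0$, the matrix $A+BK_2$ is EMSS. By (7) and Lemma 3 with $A_0=A+BK_2$, so is $\hat A$.

Conversely, suppose $\hat A$ is EMSS. Then (7) and Lemma 1 give $Z\ge0$. By (6) and Lemma 2, $A+BK_2$ is EMSS and $\|\mathcal L_{K_2}\|<\gamma$. Now (10) and Lemma 1 give $X\ge P_0$.

Finally, sum (5) and (6) along any unilateral deviation for which $\mathbf E\|x(k)\|^2\to0$. This gives
$$J_2(u,v^*)=\mathbf E\,Y(\vartheta(0))[x(0)]+\sum_k\mathbf E\,H_2[u(k)-K_2x(k)],$$
$$J_1(u^*,v)=-\mathbf E\,X(\vartheta(0))[x(0)]+\sum_k\mathbf E\,H_1[v(k)-K_1x(k)].$$
The Nash inequalities follow from (4). ∎

## IV. Existence of the Stabilizing Solution

### A. A Convex Matrix Function

For $j=1,\dots,2n$ put
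$$\psi_j=\frac{(2j-1)\pi}{2n},\qquad s_j=\tan^2\frac{\psi_j}2,\qquad \lambda_j=\frac1{4n^2\sin^2(\psi_j/2)} .$$
M. Riesz's interpolation formula [11, Ch. X] states that $\sum_j\lambda_j=1$ and that every trigonometric polynomial $T$ of degree at most $n$ satisfies
$$T'(0)=n\sum_j(-1)^{j+1}\lambda_jT(\psi_j). \tag{11}$$

**Lemma 4.** Let $R\in\mathbb R^{n\times n}$ have all its eigenvalues in $[0,1]$. Then, for every vector $x$ and every matrix $L$ with $n$ columns,
$$\|Lx\|^2\le4n^2\sum_j\lambda_js_j\|L(I+s_jR)^{-1}x\|^2 .$$

*Proof.* The polynomial $p(s)=L\operatorname{adj}(I+sR)x$ has degree at most $n-1$, and $p(0)=Lx$. For $s>0$ we have $0<\det(I+sR)\le(1+s)^n$, so
$$\|p(s)\|\le(1+s)^n\|L(I+sR)^{-1}x\| .$$
The function $T(\psi)=\tan(\psi/2)\cos^{2n}(\psi/2)\,p(\tan^2(\psi/2))$ is a vector-valued trigonometric polynomial of degree at most $n$. It satisfies $T'(0)=Lx/2$ and $\|T(\psi_j)\|\le\sqrt{s_j}\,\|L(I+s_jR)^{-1}x\|$. Apply (11) and then Jensen's inequality. ∎

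For matrices $0\le Z\le Y$ and $s>0$, define
$$\Phi_s(Y,Z)[x]=\max_\xi\big\{2\xi^TYx-(Y+sZ)[\xi]\big\}=Y[x]-\min_\xi\big\{Y[x-\xi]+sZ[\xi]\big\}, \tag{12}$$
and put $\Phi=\sum_j\lambda_j\Phi_{s_j}$.

Let $R=Y^\dagger Z$, where $Y^\dagger$ is the Moore–Penrose inverse. Then $YR=Z$, and the eigenvalues of $R$ lie in $[0,1]$. The extremum in (12) is attained at $\xi=(I+sR)^{-1}x$, so $\Phi_s$ is a quadratic form in $x$.

Taking $\xi=x/(1+s)$ shows that $\Phi_s\ge Y/(1+s)$. Since $\sum_j\lambda_j/(1+s_j)=1-1/(2n)$, we obtain
$$\Big(1-\frac1{2n}\Big)Y\le\Phi(Y,Z)\le Y,\qquad \Phi(Y,0)=Y. \tag{13}$$

### B. The Existence Theorem

**Theorem 2.** Under Assumption 1, the coupled-AREs (2)–(4) have a stabilizing solution for every $\gamma>2n\gamma_\infty$. Hence the game has a linear feedback Nash equilibrium that solves the $H_2/H_\infty$ problem.

More precisely, if $(K,P)$ is as in Lemma 2 and $\gamma\ge2n\gamma_0$, there is a stabilizing solution with
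$$P_0\le X\le Y\le\frac{2n}{2n-1}P .$$

*Proof.* It suffices to prove the last assertion. We find a fixed point of $(X,Y)\mapsto(X^+,Y^+)$ in
$$\mathcal D=\{(X,Y):\ P_0\le X\le Y,\ \ \Phi(Y,Y-X)\le P\}.$$

*Step 1: $\mathcal D$ is nonempty, convex and weak\* compact.* From (8) with $v=0$ and (9), we get $P-P_0\ge\mathcal T_{A+BK}(P-P_0)$. Thus $P\ge P_0$, and $(P_0,P_0)\in\mathcal D$.

By (13), $Y\le\frac{2n}{2n-1}P$ on $\mathcal D$, so $\mathcal D$ is bounded in $L^\infty(\mu)$. The condition $\Phi(Y,Z)\le P$ is equivalent to the countable family of linear inequalities
$$\sum_j\lambda_j\big(2\xi_j^TYx-(Y+s_jZ)[\xi_j]\big)\le P[x],$$
indexed by rational vectors $x,\xi_1,\dots,\xi_{2n}$. Hence $\mathcal D$ is convex and weak\* closed. Integrating these inequalities against $g(\ell,\cdot)$ also gives
$$\Phi(\bar Y,\bar Z)\le\bar P. \tag{14}$$

*Step 2: the map is well defined on $\mathcal D$.* We have
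$$F^T\bar XF\le F^T\bar YF\le2F^T\bar PF\le2\gamma_0^2I\le\tfrac12\gamma^2I,$$
so (4) holds. Equations (2) are equivalent to $N\hat A=A$, where
$$N=I+BB^T\bar Y-\gamma^{-2}FF^T\bar X .$$
For $M=\bar X$ and $M=\bar Y$ we have $\|F^TMy\|^2\le\|F^TMF\|\,M[y]\le\frac12\gamma^2\bar Y[y]$. Hence $Ny=w$ implies
$$y^T\bar Yw=\bar Y[y]+\|B^T\bar Yy\|^2-\gamma^{-2}(F^T\bar Yy)^T(F^T\bar Xy)\ge\tfrac12\bar Y[y].$$
It follows that $\bar X[y]\le\bar Y[y]\le4\bar Y[w]$. The identity $y=w-BB^T\bar Yy+\gamma^{-2}FF^T\bar Xy$ now gives $\|y\|\le c\|w\|$, with $c$ independent of the mode and of $(X,Y)$. So (2) determines measurable, bounded gains $K_1,K_2$ uniquely.

*Step 3: $\mathcal D$ is invariant.* By (10) and (7), $P_0\le X^+\le Y^+$.

Fix a mode and a vector $x$. Put $u=Kx$, $\delta=u-K_2x$ and
$$y=Ax+Bu+FK_1x=\hat Ax+B\delta .$$
Let $R=(Y^+)^\dagger Z^+$ and $\xi_s=(I+sR)^{-1}x$. Apply (5) at the state $x-\xi_s$ with control $K_2(x-\xi_s)+\delta$, and apply (7) at $\xi_s$. This gives
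$$\bar Y[y-\hat A\xi_s]\le Y^+[x-\xi_s]+H_2[\delta],\qquad \bar Z[\hat A\xi_s]=Z^+[\xi_s]-\gamma^2\|K_1\xi_s\|^2 .$$
Use $\hat A\xi_s$ as a trial vector in (12) for $\Phi_s(\bar Y,\bar Z)[y]$, and then use (5) at $x$. The terms $H_2[\delta]$ cancel:
$$\begin{aligned}\|Cx\|^2+\|u\|^2+\Phi_s(\bar Y,\bar Z)[y]&\ge Y^+[x]-Y^+[x-\xi_s]-sZ^+[\xi_s]+s\gamma^2\|K_1\xi_s\|^2\\&=\Phi_s(Y^+,Z^+)[x]+s\gamma^2\|K_1\xi_s\|^2 .\end{aligned}$$
Average over $s=s_j$ with weights $\lambda_j$. Lemma 4, (14), and (8) with $v=K_1x$ give
$$\Phi(Y^+,Z^+)[x]+\frac{\gamma^2}{4n^2}\|K_1x\|^2\le\|Cx\|^2+\|Kx\|^2+\bar P[y]\le P[x]+\gamma_0^2\|K_1x\|^2 .$$
Since $\gamma\ge2n\gamma_0$, we conclude that $\Phi(Y^+,Z^+)\le P$.

*Step 4: continuity.* The space $L^1(\mu)$ is separable, so the weak\* topology on $\mathcal D$ is metrizable. Let $(X_i,Y_i)\to(X,Y)$ weak\* in $\mathcal D$. Because $g(\ell,\cdot)\in L^1(\mu)$, we have $(\bar X_i,\bar Y_i)\to(\bar X,\bar Y)$ at every $\ell$. By Step 2, $(X_i^+,Y_i^+)\to(X^+,Y^+)$ a.e. The sequence is bounded, so it also converges weak\*.

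The Schauder–Tychonoff theorem now gives a fixed point in $\mathcal D$, and Theorem 1 applies to it. ∎

### C. The Scalar Case

**Theorem 3.** If $n=1$, Theorem 2 holds with the conditions $\gamma>\frac2{\sqrt3}\gamma_\infty$ and $\gamma\ge\frac2{\sqrt3}\gamma_0$ in place of $\gamma>2\gamma_\infty$ and $\gamma\ge2\gamma_0$.

*Proof.* Only Steps 2 and 3 change. Here $\Phi(Y,Z)=Y^2/(Y+Z)\ge Y-Z$. Write
$$\varphi=\Phi(\bar Y,\bar Z),\qquad S=BB^T,\qquad G=\gamma^{-2}FF^T,\qquad \kappa=\gamma^2/\gamma_0^2\ge4/3 .$$
Then $\bar X\le\varphi\le\bar P$ and $\kappa G\bar P<1$. Hence $N=1+S\bar Y-G\bar X\ge1/4$ and $H_1\ge\gamma^2/4$. As before, $P_0\le X^+\le Y^+$.

If $\bar Y=0$, then $X^+=Y^+=C^TC\le P$. Otherwise put
$$\eta=\bar Y^{-1}+S,\qquad t=\bar X/\bar Y,\qquad \sigma=G/\eta,\qquad \rho=\bar Z/(\bar Y^2\eta)\le1-t .$$
Then $N=\bar Y\eta(1-\sigma t)$, so $0\le\sigma t<1$. Also
$$Y^+=C^TC+\frac{A^2\bar Y^2\eta}{N^2},\qquad Z^+=\frac{A^2(\bar Z+G\bar X^2)}{N^2}.$$
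By (12), $\Phi$ is subadditive. This gives the first inequality below. The second follows from (8) on replacing $\bar P$ by $\varphi$ and minimizing over $K$:
$$\Phi(Y^+,Z^+)\le C^TC+\frac{A^2}{\eta(1-\sigma t)^2(1+\rho+\sigma t^2)},$$
$$P\ge C^TC+\frac{A^2}{\varphi^{-1}+S-\kappa G}=C^TC+\frac{A^2}{\eta(1+\rho-\kappa\sigma)} .$$
All denominators are positive. It therefore suffices to show that
$$(1-\sigma t)^2(1+\rho+\sigma t^2)-\big(1+\rho-\tfrac43\sigma\big)\ge0 .$$
The left side is nonincreasing in $\rho$. At $\rho=1-t$ it equals
$$\sigma\big[\tfrac13(2-3t)^2+(2-3t)\sigma t^2+\sigma^2t^4\big]\ge0 .\qquad∎$$

## V. Lower Bounds for the Attenuation Level

Let $\Gamma_n$ be the infimum of the numbers $c$ with the following property: for every system of state dimension $n$ satisfying Assumption 1, equations (2)–(4) have a stabilizing solution whenever $\gamma>c\gamma_\infty$. Appending zero coordinates shows that $\Gamma_n$ is nondecreasing.

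**Theorem 4.** $\Gamma_1=2/\sqrt3$. There is an absolute constant $c_0>0$ such that
$$c_0\,\frac{n}{\log n}\le\Gamma_n\le2n\qquad(n\ge2).$$
The systems giving the lower bounds have finitely many modes and are detectable. At the level in question, they have no linear feedback Nash equilibrium valid for all initial states and modes.

Throughout this section $\gamma=1$, $\gamma_0\in(0,1)$ and $\kappa=\gamma_0^{-2}$. A star denotes the conjugate transpose, also for scalars, and $M[w]=w^*Mw$.

### A. A Family of Riccati Flows

Let $a,b\in\mathbb C$ with $|b|<1$. For constant $A\in\mathbb C^{d\times d}$ and $B,F\in\mathbb C^d$, consider the following equations for Hermitian $X,Y,\Pi$:
$$\begin{gathered}U=-(B+aF)^*Y,\qquad V=(F+bB)^*X+b^*U,\qquad \hat A=A+BU+FV,\\ \dot Y=\hat A^*Y+Y\hat A+U^*U,\qquad \dot X=\hat A^*X+X\hat A+U^*U-V^*V,\\ \dot\Pi=-A\Pi-\Pi A^*+BB^*-\kappa FF^*,\qquad X(0)=Y(0)=\Pi(0)^{-1}>0.\end{gathered}\tag{15}$$
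For $a=b=0$, the pair $(X,Y)$ follows the continuous-time Nash equations in reversed time, and $\Pi^{-1}$ follows the $H_\infty$ equation at level $\gamma_0$. Other values of $(a,b)$ arise when fast modes are eliminated.

**Definition 1.** The pair $(a,b)$ is *obstructed in dimension $d$* if, for some data and some $T>0$, the solution of (15) exists on $[0,T]$, $\Pi>0$ on $[0,T]$, and $X(T)[w]>\kappa\,\Pi(T)^{-1}[w]$ for some $w$.

**Lemma 5.** If $(0,0)$ is obstructed in dimension $d$, then $\Gamma_{2d}\ge1/\gamma_0$. If the data are real, then $\Gamma_d\ge1/\gamma_0$.

*Proof.* In the complex case, identify $\mathbb C$ with $\mathbb R^2$. Scale $w$ so that $X(T)[w]>1$ and $\Pi(T)^{-1}[w]<\gamma_0^2$. Let $h=T/L$ for a large integer $L$. Take the cyclic chain $0\to1\to\dots\to L+1\to0$, with counting measure and the following coefficients.

- At mode $0$, the matrices $A,B,C$ vanish and $Fv=v_1w$, where $v_1$ is the first entry of $v$.
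- At modes $1,\dots,L$, the coefficients are $(I+hA,\sqrt hB,\sqrt hF)$, and $C=0$.
- At mode $L+1$, the matrices $A,B,F$ vanish and $C^TC=\Pi(0)^{-1}$.

The state is reset at mode $L+1$. Hence every feedback is stabilizing, the system is detectable, and Assumption 1 holds.

Equations (2)–(3) force $X_{L+1}=Y_{L+1}=\Pi(0)^{-1}$. On bounded sets and for small $h$, they determine $(X_\ell,Y_\ell)$ uniquely from $(X_{\ell+1},Y_{\ell+1})$. This recursion is Euler's scheme for (15) up to a local error $O(h^2)$. Thus $X_1\to X(T)$ as $L\to\infty$. For large $L$, $H_1$ has a negative eigenvalue at mode $0$, so (2)–(4) have no solution.

Because of the reset, changing a gain at the initial mode changes only the first move. Any linear feedback equilibrium would therefore satisfy (2), (3) and $H_1\ge0$. So none exists.

On the other hand, set $\Pi_{L+1}=\Pi(0)$ and
$$\Pi_\ell=(I+hA)^{-1}(\Pi_{\ell+1}+hBB^T-\kappa hFF^T)(I+hA)^{-T}.$$
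This scheme converges to $\Pi$. For large $L$ we therefore have $\Pi_{\ell+1}>\kappa hFF^T$ for $1\le\ell\le L$, and $\Pi_1^{-1}[w]<\gamma_0^2$. Maximizing over $v$ and then minimizing over $u$ at each mode shows that (8) holds for some $K$, with $P(\ell)=\Pi_\ell^{-1}$ for $\ell\ge1$ and $P(0)=0$. By Lemma 2, $\gamma_\infty<\gamma_0$. ∎

**Lemma 6.** If $|b|<1$ and $|a|\ge3/\gamma_0$, then $(a,b)$ is obstructed in dimension $1$.

*Proof.* Take $A=B=0$ and $F=\Pi(0)=1$. Then $\Pi(t)=1-\kappa t$ and
$$\dot Y=2XY+(|a|^2-2\operatorname{Re}ab)Y^2,\qquad \dot X=X^2+|a|^2(1-|b|^2)Y^2 .$$
Since $|a|^2-2|a|\ge3\kappa$, we have $\dot Y\ge3\kappa Y^2$. The solution therefore blows up at a time $T_*\le1/(3\kappa)$, and $\Pi\ge2/3$ until then.

If $X$ were bounded on $[0,T_*)$, the second equation would give $\int_0^{T_*}Y^2<\infty$. The first would then bound $Y$, contradicting the blow-up. Hence $X\to\infty$. ∎

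### B. Adding a Fast Mode

For $\zeta\in\mathbb C$ with $|\zeta|<1$, define
$$\tilde a=a+2\zeta,\qquad \tilde b=\frac{2\zeta^*+(1+|\zeta|^2)b}{1+|\zeta|^2+2\zeta b},\qquad f=\frac{\zeta^*(1+\zeta b)}{1-ab-a\zeta^*-|\zeta|^2}. \tag{16}$$
The map $b\mapsto\tilde b$ is an automorphism of the unit disc.

We use Tikhonov's theorem [12, Ch. 1] in the following form. Consider a smooth system $\dot y=\phi(y,q,\varepsilon)$, $\varepsilon\dot q=\chi(y,q,\varepsilon)$. Suppose $\chi(y,\cdot,0)$ has a root $q_0(y)$, smooth in $y$, with Hurwitz Jacobian. Suppose that $q_0(y(0))$ attracts $q(0)$ under the flow of $\chi(y(0),\cdot,0)$, and that the reduced solution of $\dot y=\phi(y,q_0(y),0)$ exists on $[0,T]$. Then, for small $\varepsilon$, the full solution exists on $[0,T]$, and $y$ converges uniformly to the reduced solution as $\varepsilon\to0$.

**Lemma 7.** There is an absolute constant $\delta_0\in(0,1/10]$ with the following property. Suppose $f$ is defined and
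$$|\zeta|,\ |f|,\ |af|\le\delta_0,\qquad |f|<\gamma_0. \tag{17}$$
If $(\tilde a,\tilde b)$ is obstructed in dimension $d$, then $(a,b)$ is obstructed in dimension $d+1$.

*Proof.* Changing the sign of $B$ shows that $(-\tilde a,-\tilde b)$ is obstructed, say with data $A_s,B_s,F_s,\Pi_s(0),T,w$. Put
$$\beta=1+af,\qquad \omega=-|\beta|^2+2\beta^*(1-f\zeta).$$
The definition of $f$ is equivalent to
$$(f+b)(1-|\zeta|^2)=(\zeta^*+b)\beta. \tag{18}$$
Consider (15) for $(a,b)$ with
$$A=\begin{bmatrix}A_s&0\\0&\omega/\varepsilon\end{bmatrix},\quad B=\begin{bmatrix}B_s\\1/\varepsilon\end{bmatrix},\quad F=\begin{bmatrix}F_s\\f/\varepsilon\end{bmatrix},\quad \Pi(0)=\begin{bmatrix}\Pi_s(0)&0\\0&1/(2\varepsilon)\end{bmatrix}.$$
Write $Y=\begin{bmatrix}Y_s&\varepsilon Y_c^*\\\varepsilon Y_c&\varepsilon Y_f\end{bmatrix}$, and partition $X$ in the same way. Initially $X_c=Y_c=0$ and $X_f=Y_f=2$.

*The fast subsystem.* At $\varepsilon=0$, the blocks of $U$ and $V$ are
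$$\begin{aligned}U_s&=-(B_s+aF_s)^*Y_s-\beta^*Y_c,& U_f&=-\beta^*Y_f,\\ V_s&=(F_s+bB_s)^*X_s+(f+b)^*X_c+b^*U_s,\quad& V_f&=(f+b)^*X_f+b^*U_f.\end{aligned}$$
Put $\Lambda=\omega+U_f+fV_f$ and $\nu=U_s+fV_s$. Up to terms $O(\varepsilon)$,
$$\begin{aligned}\varepsilon\dot Y_f&=2Y_f\operatorname{Re}\Lambda+|U_f|^2,\\ \varepsilon\dot X_f&=2X_f\operatorname{Re}\Lambda+|U_f|^2-|V_f|^2,\\ \varepsilon\dot Y_c&=\Lambda^*Y_c+Y_f\nu+(B_sU_f+F_sV_f)^*Y_s+U_f^*U_s,\\ \varepsilon\dot X_c&=\Lambda^*X_c+X_f\nu+(B_sU_f+F_sV_f)^*X_s+U_f^*U_s-V_f^*V_s.\end{aligned}\tag{19}$$
At $(X_f,Y_f)=(2-2|\zeta|^2,2)$, identity (18) gives
$$U_f=-2\beta^*,\qquad V_f=2\zeta\beta^*,\qquad \Lambda=-|\beta|^2 .$$
So this point is an equilibrium of the first two equations. The last two equations are affine in $(X_c,Y_c)$.

The first two equations and the linear part of the last two depend only on $(\zeta,f,af,b)$, and they do so continuously. When $\zeta=f=af=0$, the equilibrium is $(2,2)$, its Jacobian is $-2I$, and the linear part there is $-I$. This holds for every $|b|\le1$.

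By compactness, an absolute $\delta_0$ can be chosen so that $\operatorname{Re}\omega>0$, both matrices remain Hurwitz, and the equilibrium attracts $(2,2)$. The affine equations then converge to their unique equilibrium, which depends linearly on $(X_s,Y_s)$. Thus the hypotheses of Tikhonov's theorem on the fast subsystem hold.

*The reduced system.* Set the right sides of (19) to zero. Given $x_s$, put
$$x_f=-\nu x_s/\Lambda,\qquad u=U_sx_s+U_fx_f,\qquad v=V_sx_s+V_fx_f,$$
so that $\omega x_f+u+fv=0$. Evaluating the limiting right sides of (15) on $(x_s,x_f)$ gives
$$\begin{aligned}\dot Y_s[x_s]&=2\operatorname{Re}\,x_s^*Y_s(A_sx_s+B_su+F_sv)+|u|^2,\\ \dot X_s[x_s]&=2\operatorname{Re}\,x_s^*X_s(A_sx_s+B_su+F_sv)+|u|^2-|v|^2.\end{aligned}\tag{20}$$
To identify $u$ and $v$, put
$$\begin{aligned}p&=Y_cx_s+Y_fx_f,& y_1&=u+B_s^*Y_sx_s,& y_2&=F_s^*Y_sx_s,\\ q&=X_cx_s+X_fx_f,\quad& z_1&=u+B_s^*X_sx_s,\quad& z_2&=F_s^*X_sx_s-v.\end{aligned}$$
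The definitions of $U$ and $V$ read
$$y_1+a^*y_2+\beta^*p=0,\qquad b^*z_1+z_2+(f+b)^*q=0 .$$
Multiply the two $c$-equations of (19) by $x_s$, multiply the corresponding $f$-equations by $x_f$, and add. This gives
$$\Lambda^*p+U_f^*y_1+V_f^*y_2=0,\qquad \Lambda^*q+U_f^*z_1+V_f^*z_2=0,$$
that is,
$$\beta^*p=-2y_1+2\zeta^*y_2,\qquad \beta^*q=-2z_1+2\zeta^*z_2 .$$
Eliminating $p$ and $q$, with the help of (18), yields $y_1=\tilde a^*y_2$ and $z_2=\tilde b^*z_1$. Equivalently,
$$u=-(B_s-\tilde aF_s)^*Y_sx_s,\qquad v=(F_s-\tilde bB_s)^*X_sx_s-\tilde b^*u .$$
So (20) is exactly (15) for $(-\tilde a,-\tilde b)$. By Tikhonov's theorem, the full solution exists on $[0,T]$ for small $\varepsilon$, and $X_s(T)$ converges to the matrix in the given obstruction.

*The equation for $\Pi$.* The upper left block of $\Pi$ is exactly the given $\Pi_s$. The other blocks satisfy
$$\dot\Pi_c=-\frac\omega\varepsilon\Pi_c-\Pi_cA_s^*+\frac{B_s^*-\kappa fF_s^*}{\varepsilon},\qquad \dot\Pi_f=-\frac{2\operatorname{Re}\omega}\varepsilon\Pi_f+\frac{1-\kappa|f|^2}{\varepsilon^2}.$$
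Since $\operatorname{Re}\omega>0$ and $\kappa|f|^2<1$, we have $\Pi_c=O(1)$ and $\Pi_f\ge c/\varepsilon$ on $[0,T]$, for some $c>0$. Hence $\Pi>0$ for small $\varepsilon$, and the upper left block of $\Pi^{-1}$ tends to $\Pi_s^{-1}$. The vector $(w,0)$ gives the required obstruction. ∎

### C. Counting the Modes

**Lemma 8.** Starting from $(0,0)$, one can reach a pair with $|a|\ge3/\gamma_0$ by $O(\gamma_0^{-1}\log(2/\gamma_0))$ steps $(a,b)\mapsto(\tilde a,\tilde b)$, each satisfying (17). The implied constant is absolute.

*Proof.* The first stage goes around the singular set $ab=1$. Take $M$ steps with $\zeta=i/(2M)$, followed by $5M$ steps with $\zeta=1/(2M)$. We have $\tilde b=b+2(\zeta^*-\zeta b^2)+O(|\zeta|^2)$. Hence, as $M\to\infty$, the points converge uniformly to the curve made of the two arcs
$$(it,\,-i\tanh t),\quad 0\le t\le1,\qquad\qquad (t+i,\,\tanh(t-i\phi)),\quad 0\le t\le5,$$
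where $\phi=\arctan(\tanh1)$. On the first arc, $ab=t\tanh t<1$. On the second,
$$\operatorname{Im}(ab)=\frac{\sinh2t-t\tanh2}{\cosh2t+\cos2\phi}>0\qquad(t>0).$$
So $|1-ab|$ is bounded below along the curve, and $|f|,|af|=O(1/M)$. Choose $M=\lceil C_1/\gamma_0\rceil$ with a large absolute constant $C_1$. Then (17) holds at every step. At the end, $a=5+i$ and $|1+b|>3|1-b|$, because $|1+b|/|1-b|=e^{10}$ at the endpoint of the curve.

In the second stage, as long as $|a|<3/\gamma_0$, take
$$\zeta=h|a|,\qquad h=\delta_0\gamma_0/15,$$
so that $0<\zeta\le\delta_0/5\le1/50$. Such a step multiplies $(1+b)/(1-b)$ by $(1+\zeta)^2/(1-\zeta)^2$. Thus $|1+b|>3|1-b|$ persists, which implies $|b|>1/2$. Also $\operatorname{Re}a\ge5$ persists. Therefore
$$|1-ab-a\zeta-\zeta^2|\ge\frac{|a|}2-1-|a|\zeta-\zeta^2\ge\frac{|a|}4 .$$
It follows that $|f|\le5h$ and $|af|\le5\zeta$, so (17) holds. Each step multiplies $\operatorname{Re}a$ by at least $1+2h$, which gives the stated count. ∎

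*Proof of Theorem 4.* The upper bounds are Theorems 2 and 3.

For $n=1$, let $1<\kappa<4/3$ and choose $\rho\in(3/4,1/\kappa)$. In (15) take $a=b=0$, $A=B=\Pi(0)=1$ and $F=\sqrt\rho$. Then $\dot\Pi=-2\Pi+1-\kappa\rho$, so $\Pi$ stays above a positive constant. With $\tau=X/Y$ and $\eta=1/Y$,
$$\dot\tau=Y(1-\tau-\rho\tau^2),\qquad \dot\eta=-2\eta+1-2\rho\tau .$$
Thus $\tau$ stays between $1$ and the positive root $\tau_*$ of $1-\tau-\rho\tau^2$. Since $2\rho\tau_*=\sqrt{1+4\rho}-1>1$, the function $\eta$ reaches zero in finite time, and $X=\tau/\eta\to\infty$. Lemma 5 gives $\Gamma_1\ge\sqrt\kappa$. Letting $\kappa\uparrow4/3$ proves $\Gamma_1=2/\sqrt3$.

For general $n$, start from Lemma 6 and apply Lemma 7 backwards along the sequence of Lemma 8. This shows that $(0,0)$ is obstructed in a dimension $d\le C_2\gamma_0^{-1}\log(2/\gamma_0)$, with $C_2$ absolute. By Lemma 5, $\Gamma_n\ge1/\gamma_0$ whenever $n\ge2d$. For large $n$, take $1/\gamma_0=c_0n/\log n$ with $c_0$ small. For the remaining $n\ge2$, use $\Gamma_n\ge\Gamma_1>1$ and decrease $c_0$. ∎

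## VI. Examples

**Example 1.** Take one mode, with $n=1$, $A=2$, $B=F=1$ and $C=0$. Then $P_0=3$ is stabilizing and $\gamma_\infty=2$. Theorem 3 gives an equilibrium for every $\gamma>4/\sqrt3$. Its gain $K_1$ is positive, so $(A+FK_1;C)$ is not detectable. The hypotheses of [1, Theorem 6] therefore fail for this equilibrium.

**Example 2.** Take $n=1$, $\gamma=1$ and the cyclic chain $0\to1\to2\to3\to0$. The table lists the coefficients and the values forced by (2)–(3).

| Mode | $A$ | $B$ | $F^2$ | $C$ | $X$ | $Y$ |
|---|---|---|---|---|---|---|
| 3 | 0 | 0 | 0 | 1 | 1 | 1 |
| 2 | 1 | 0 | 3/4 | 0 | 4 | 16 |
| 1 | 1 | 1/4 | 0 | 0 | 5 | 8 |
| 0 | 0 | 0 | 2/9 | 0 | – | – |

At mode $0$ we get $H_1=1-10/9<0$, so no equilibrium exists. The $H_\infty$ recursion is nevertheless feasible whenever $\frac29\kappa<1-\frac34\kappa+\frac1{16}$. Hence $\gamma_\infty\le\sqrt{140/153}<1$.

## VII. Conclusion

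For MJLSs with the Markov chain on a Borel space, solvability of the game-based $H_2/H_\infty$ problem follows from that of the standard LQ and $H_\infty$ problems, at the price of a factor $2n$ in the attenuation level. The best factor is $2/\sqrt3$ in dimension one and grows like $n$ up to a logarithm.

We have not determined the exact order of $\Gamma_n$ between $n/\log n$ and $n$, and we make no claim about uniqueness of the equilibrium. The counterexamples use several modes, so a smaller factor may suffice for time-invariant systems.
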